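\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\view}[1]{\ulcorner #1\urcorner}
\newcommand{\ans}[2]{#1{:}#2}
\newcommand{\To}{\Rightarrow}
\newcommand{\lin}{\multimap}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\bang}{{!}}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\St}{\mathcal S}
\newcommand{\Tr}{\mathcal T}
\newcommand{\ET}{\mathbf{ET}}
\newcommand{\Str}{\mathtt{Str}}
\newcommand{\Case}{\mathtt{case}}
\newcommand{\der}{\mathtt{der}}
\newcommand{\obs}{\sqsubseteq_{\mathrm{obs}}}
\newcommand{\lr}{\trianglelefteq}

\title{A Short Proof of Full Abstraction for PCF}
\author{Claude}
\date{Autonomous unpublished manuscript}

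\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abramsky, Jagadeesan and Malacaria
that history-free strategies, modulo the intrinsic preorder, form an
order-extensional, inequationally fully abstract model of PCF. An evaluation
tree is read directly from the responses of a strategy. It determines the
strategy, because every position can be shortened to its view without
changing the last move. Definability follows, with no decomposition of
strategies and no passage to a second model. One logical relation then gives
extensionality and full abstraction. We also recover the Universality
Theorem.
\end{abstract}

\section{Introduction}

A model of PCF is fully abstract when it orders terms exactly as program
contexts do. Scott's continuous functions fail this requirement
\cite{Plo77}, and the first model to meet it was made out of syntax
\cite{Mil77}. Abramsky, Jagadeesan and Malacaria \cite{AJM00} gave a
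construction that makes no use of syntax. They interpret types as games and
terms as history-free strategies, and then identify strategies that pass the
same tests. Their main theorem concerns the resulting model $\M(\E)$.

\begin{maintheorem}
$\M(\E)$ is an order-extensional model of PCF. For all terms $M,M'$ of the
same type, $\sem M\le\sem{M'}$ in $\M(\E)$ if and only if $M\obs M'$.
\end{maintheorem}

Our purpose is to give a simpler proof of this theorem, for the same model.

\subsection*{Intensional Full Abstraction}

The difficulty is definability: every strategy must be shown to be a limit of
denotations of terms. The original proof cuts a strategy into a head call,
argument strategies and continuation strategies. One must show that the
pieces are strategies, that they use disjoint threads, that all copies of an
argument behave alike, that the pieces are unique and reassemble correctly,
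and that repeated cutting converges.

We leave the strategy whole, and use two observations about positions. After
Player asks a question, Opponent may always answer it or ask for one of its
arguments. And a history-free strategy responds in the same way to all
positions with the same last move. It follows in a few lines that nothing is
lost by confining Opponent to these two kinds of move (Lemma~\ref{view}). The
record of a strategy's responses to such an Opponent is already an evaluation
tree. Conversely, a table of moves gives the strategy denoted by a tree. This
is the content of Section~3.

In Section~4 we deduce from definability that the intrinsic preorder is a
logical relation. This replaces the separate analysis of tests for each
linear connective in \cite{AJM00}, and finishes the proof. Section~5, on
universality, is not needed for the main theorem.

From \cite{AJM00} we take only the construction of the intensional model,
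which the statement of the theorem presupposes. We also use the classical
adequacy theorem. Both are recalled in Section~2. No result from
Sections~3--5 of \cite{AJM00} is used. That paper also proves extensionality
for games which are not generated from the ground type. Such games play no
part in $\M(\E)$, and we do not treat them.

\subsection*{Related Work}

Views, and their correspondence with branches of normal forms, are due to
Hyland and Ong \cite{HO00}, Nickau \cite{Nic94} and Coquand \cite{Coq95}; see
also \cite{Cur98}. Models built on views make definability natural, but they
require the delicate proof that innocent strategies compose (see the
discussion in \cite[Section~3.2]{CC21}).

The closest earlier work is that of Danos, Herbelin and Regnier
\cite{DHR96}. They embed the games of \cite{AJM00} in those of \cite{HO00},
and thereby reduce one definability theorem to the other. The ideas that
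copy indices encode pointers, and that history-free strategies then become
innocent, are theirs; Lemmas~\ref{pos}(iii) and~\ref{view} below are the
parts of this picture that we need. Our simplification is that the target of
the embedding can be dispensed with. We construct no category of innocent
strategies, appeal to no definability theorem for it, and have no second
interpretation of terms to compare with the first. Justification as a
function on the moves of these games also appears in \cite{AJ09}.

Abramsky \cite{Abr00} gives a concise derivation of the decomposition from
five axioms. To verify them one needs the Bang Lemma, Separation of Head
Occurrence and Linear Function Extensionality from \cite{AJM00}. None of
these is needed here. That definability makes a logical relation reflexive is
remarked in the introduction of \cite{AJM00}; we use this remark to identify
the intrinsic preorder itself. Evaluation trees, and the idea of the
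interpreter in Section~5, also come from that paper.

\section{The Model}

This section recalls the definitions of \cite[Section~2]{AJM00}.

\subsection{Games}

A game has a set of moves, a prefix-closed set of finite sequences of moves
called \emph{positions}, and an equivalence $\approx$ on positions. Each move
belongs to Opponent (O) or Player (P), and is a question or an answer. In a
position O starts, the players alternate, and every answer \emph{closes} the
latest question not yet closed, which must exist.

The positions of $N$ are the prefixes of the sequences $*\,n$ for
$n\in\omega$, where $*$ is an O-question and $n$ a P-answer. Its equivalence
is equality. The game $\Sigma$ is the same, with $0$ as its only answer.

The games $A\otimes B$ and $A\lin B$ have two \emph{components}, $A$ and $B$;
in $A\lin B$ the players exchange roles in $A$. The components of $\bang A$
are copies of $A$ indexed by $\omega$, called \emph{threads}. In all three
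cases a position is a sequence of moves of the components which obeys the
rules above, restricts to a position of each component, and has every answer
in the same component as the question it closes. Two positions are equivalent
if, place by place, their moves lie in the same component, and their
restrictions to each component are equivalent. For $\bang A$ one may first
permute the threads.

A position of $A\with B$ is a position of $A$ or of $B$, with the inherited
equivalence. The empty product is the game with no moves. We put
$A\To B=\bang A\lin B$.

\subsection{Strategies}

A partial function $f$ from O-moves to P-moves \emph{generates} the least set
$\sigma$ which contains the empty sequence, and contains $s\,a\,f(a)$
whenever $s\in\sigma$, $sa$ is a position and $f(a)$ is defined. If all
members of $\sigma$ are positions, $\sigma$ is a \emph{history-free
strategy}, and its members are its \emph{plays}. We call a position $sa$ with
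$s\in\sigma$ a \emph{$\sigma$-position}, and $f(a)$ the \emph{response} to
it. Thus the response, and whether there is one, depend only on the last
move.

Write $\sigma\sqsubseteq\tau$ if, whenever a $\sigma$-position $u$ has a
response $b$, every $\tau$-position $u'\approx u$ has a response $b'$ with
$ub\approx u'b'$. Write $\sigma\approx\tau$ if this holds in both directions.
From now on a \emph{strategy} is a history-free strategy satisfying
$\sigma\sqsubseteq\sigma$, and $\Str(A)$ is the set of strategies on $A$. It
is preordered by $\sqsubseteq$, which contains inclusion. It is closed under
directed unions, since each instance of the conditions on a strategy involves
finitely many plays. We identify $\Str(N)$ with the flat domain
$\omega_\bot$.

\subsection{The category of games}

For $\sigma$ on $A\lin B$ and $\tau$ on $B\lin C$, the composite
$\sigma;\tau$ passes a move back and forth between the two generating
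functions until it leaves $B$. The tensor $\sigma\otimes\tau$ is generated by
their disjoint union. For $\sigma$ on $\bang A\lin B$, the promotion
$\sigma^\dagger$ on $\bang A\lin\bang B$ runs a separate copy of $\sigma$ in
each thread of $\bang B$. The threads of $\bang A$ used by these copies are
kept apart by an injection $\omega\times\omega\to\omega$.

The remaining structure consists of \emph{copycats}, which only forward moves
between two copies of a game. These include the identities, the projections,
linear evaluation $\mathtt{ev}$, and $\der:\bang A\lin A$, which uses a
single thread. They also include $\mathtt{con}:\bang A\lin\bang
A\otimes\bang A$ and both directions of
$e:\bang(A\with B)\cong\bang A\otimes\bang B$, which rename threads
injectively. Pairing and application are
\[
\langle\sigma,\tau\rangle=
\mathtt{con};(\sigma^\dagger\otimes\tau^\dagger);e^{-1};\der,
\qquad
\mathtt{Ap}=e;(\der\otimes\mathtt{id});\mathtt{ev}.
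\]

The existence of the model means the following. These operations take
strategies to strategies and are monotone for $\sqsubseteq$. Modulo $\approx$
they give a symmetric monoidal closed category $\G$ with a comonad $\bang$,
whose co-Kleisli category $K_!(\G)$ is cartesian closed.

The operations commute with directed unions, since a play of the result uses
finitely many plays of the operands. We refer to this as \emph{continuity}.
For $x\in\Str(A\To B)$ and $a\in\Str(A)$, application is given by
$x\cdot a=a^\dagger;x$. We write $x\cdot\tilde a$ for successive application
to a list of arguments.

\subsection{The model of PCF}\label{interp}

PCF is the simply typed $\lambda$-calculus over $N$ with numerals, $\Omega$,
$\mathtt{succ}$, $\mathtt{pred}$, $\mathtt{if0}$ and fixed-point combinators
$\mathbf Y$. We write $M\obs M'$ if $C[M]\Downarrow n$ implies
$C[M']\Downarrow n$ for every program context $C$ and every $n$. Ground and
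first-order constants denote the evident strategies, and $\mathbf Y$ denotes
the union of the chain of approximants $\lambda g.\,g^d(\bot)$. As in every
standard model with such fixed points, \emph{computational adequacy} holds:
for closed $M:N$, we have $M\Downarrow n$ if and only if $\sem M=n$
\cite{Plo77,BCL85}; see also \cite[Section~6]{Abr00}.

A \emph{context} is a list of types $\Gamma=T_1,\dots,T_k$, with variables
$x_1,\dots,x_k$. We abbreviate $T_1\To\cdots\To T_k\To U$ to $\Gamma\To U$.
By currying, we regard the denotation of $\Gamma\vdash M:U$ as a strategy on
$\Gamma\To U$, and call the threads of the $\bang T_i$ its \emph{context
threads}. Up to $\approx$, the interpretation then reads as follows.
\begin{itemize}
\item $\sem{x_i}$ is the copycat between the result and one thread of
$\bang T_i$.
\item $\sem{\lambda x.M}$ is $\sem M$.
\item $\sem{MM'}$ runs one copy of $\sem M$, and connects each thread of its
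argument to a separate copy of $\sem{M'}$. The context threads of all these
copies are renamed apart by an injection.
\end{itemize}
The last clause spells out $\langle\sem M,\sem{M'}\rangle^\dagger;\mathtt{Ap}$.
The copycat $\mathtt{Ap}$ uses one thread of the pair for the function, and
another for each thread of the argument. Promotion places a separate copy of
the pairing behind each of them. That copy acts as $\sem M$ or as $\sem{M'}$,
with renamed context threads, according to the side on which it is opened.

The injection may be chosen freely. Context threads are opened by Player, so
changing the injection merely renames threads throughout each play. This
sends plays to equivalent positions, and yields an equivalent strategy.

\section{Intensional Full Abstraction}

\subsection{PCFc and evaluation trees}

PCFc adds to PCF a constant $\Case_m$ with $m+1$ ground arguments, for each
$m\in\omega$. The strategy for $\Case_m\,z\,y_0\cdots y_{m-1}$ asks for $z$.
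On receiving $n<m$ it asks for $y_n$ and returns the answer. On receiving
$n\ge m$ it does not respond.

An \emph{evaluation tree} over $\Gamma=T_1,\dots,T_k$ is a possibly infinite
tree of one of the forms
\[
\Omega,\qquad n,\qquad
\Case\bigl(x_i;\,E_1,\dots,E_l;\,(E'_n)_{n\in\omega}\bigr).
\]
In the third form $T_i=B_1\To\cdots\To B_l\To N$ with $B_j=\Delta_j\To N$,
each $E_j$ is a tree over $\Gamma,\Delta_j$, and each $E'_n$ is a tree over
$\Gamma$. Write $D\le E$ if $D$ results from $E$ by replacing some subtrees
by $\Omega$. A tree is \emph{finite} if only finitely many of its nodes
differ from $\Omega$. The trees over $\Gamma$ form an algebraic cpo
$\ET(\Gamma)$, whose compact elements are the finite trees.

A finite tree is a PCFc term $\Gamma\vdash E:N$, if we read the third form as
\begin{equation}\label{term}
\Case_m\,\bigl(x_i\,(\lambda\tilde y_1.E_1)\cdots(\lambda\tilde y_l.E_l)\bigr)
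\,E'_0\cdots E'_{m-1},
\end{equation}
where $m$ is least such that $E'_n=\Omega$ for all $n\ge m$.

\subsection{Positions at PCF types}

Fix a PCF type $T=\Gamma\To N$. A move of $T$ lies either in the final $N$ or
in thread $c$ of some $\bang T_i$, which we call thread $(i,c)$. Iterating,
we find that each copy of $N$ in $T$ has an address
\[ p=(i_1,c_1)\cdots(i_d,c_d). \]
We write $p$ also for the question of that copy, and $\ans pn$ for its
answers. The empty address is written $*$. The \emph{type at} $*$ is $T$, and
the type at $p(i,c)$ is the $i$th argument type of the type at $p$.

The \emph{justifier} of the moves $p(i,c)$ and $\ans pn$ is the question $p$.
A move and its justifier belong to opposite players. The \emph{label} of
$p(i,c)$ is ``question $i$'', and that of $\ans pn$ is ``answer $n$''. The
\emph{shape} of a position records, for each move after the first, its label
and the place where its justifier occurs. This makes sense by part~(i) of the
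next lemma.

\begin{lemma}[Position Lemma]\label{pos}\leavevmode
\begin{itemize}
\item[(i)] In a position of $T$ no move is repeated, every move other than
$*$ is preceded by its justifier, and every answer closes its justifier.
\item[(ii)] If a position $s$ ends with a question $q$, and $a$ is any move
justified by $q$, then $sa$ is a position.
\item[(iii)] Two non-empty positions are equivalent if and only if they have
the same shape.
\end{itemize}
\end{lemma}

\begin{proof}
By a \emph{subgame} we mean $T$, a component of $T$, a component of such a
component, and so on.

(i) The restriction to the copy of $N$ at $p$ is a prefix of some
$p\;\ans pn$. So there are no repetitions, and $p$ precedes $\ans pn$. Play
in the type at $p$ must begin with $p$, because opening moves of its
arguments belong to the other player. So $p$ precedes $p(i,c)$. An answer and
the question it closes lie in one component. The moves between them form
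matched pairs, each within one component, so the two are still matched after
restriction. Descending through the subgames, we see that they lie in the
same copy of $N$.

(ii) We check the rules in each subgame containing $a$. If it also contains
$q$, the restriction of $s$ ends with $q$. We are appending a move of the
other player, which is a question or an answer in the same copy of $N$ as
$q$, and this breaks no rule. Otherwise the subgame lies within an argument
of the type at $q$. By (i) nothing has yet been played there, and $a$ is an
opening move of it.

(iii) Use induction on $T$. By definition, $s\approx t$ means that they agree
on the places and values of the moves in the final $N$, and that, after
permuting the threads of each $\bang T_i$, corresponding threads occupy the
same places and are equivalent. By induction this implies equality of shapes.
Conversely, the shape identifies the moves in the final $N$. It identifies
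the opening moves of the threads of $\bang T_i$, as the moves with label
``question $i$'' justified by $*$. Every other move lies in the thread of its
justifier. Equal shapes therefore give a bijection between the threads used
in $s$ and in $t$, under which corresponding threads occupy the same places
and have equal shapes. Extend this finite bijection to a permutation for each
$i$, and apply the induction hypothesis.
\end{proof}

\subsection{The View Lemma}

By Lemma~\ref{pos}(i), an odd-length position other than $*$ is uniquely of
the form $w\,q\,s\,a$, where the P-question $q$ justifies the final O-move
$a$. Define the \emph{view} of an odd-length position by
\[ \view{*}=*,\qquad \view{w\,q\,s\,a}=\view{w}\,q\,a. \]
The view of $u$ is a subsequence of $u$ with the same last move.

\begin{lemma}[View Lemma]\label{view}
If $u$ is a $\sigma$-position, so is $\view u$. In particular, if either has
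a response, then both have the same response.
\end{lemma}

\begin{proof}
Use induction on the length of $u$. The case $u=*$ is trivial, so let
$u=w\,q\,s\,a$. Then $w$ is a $\sigma$-position with response $q$. By
induction so is $\view w$, and hence $\view w\,q\in\sigma$. By
Lemma~\ref{pos}(ii), $\view w\,q\,a$ is a position.
\end{proof}

\subsection{The tree of a strategy}

Let $u$ be an odd-length position. Its \emph{variables} are the pairs
$(p,i)$, where $p$ is an O-question in $u$ and $i$ is an argument number of
the type at $p$. Number them $x_1,x_2,\dots$, first by the place of $p$ and
then by $i$. Their types, the types of the corresponding arguments, form a
context $\Gamma_u$. Note that $\Gamma_*=\Gamma$.

If $uq$ is a position and $q=p(i,c)$, then $(p,i)$ is one of these variables,
say $x_r$, and we say that $q$ \emph{calls} $x_r$. Parts (i) and (iii) of
Lemma~\ref{pos} give the following criterion.
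\begin{itemize}
\item[$(\dagger)$] Let $u\approx u'$ have odd length, and let $ub$ and $u'b'$
be positions. Then $ub\approx u'b'$ if and only if $b$ and $b'$ are answers
with the same value, or questions calling the same $x_r$.
\end{itemize}

For a $\sigma$-position $u$, define $\Tr_\sigma(u)\in\ET(\Gamma_u)$ from the
root downwards. It is $\Omega$ if there is no response to $u$, and $n$ if the
response is an answer with value $n$. If the response is a question $q$
calling $x_r$, and $x_r$ takes $l$ arguments, it is
\[
\Case\Bigl(x_r;\ \Tr_\sigma(u\;q\;q(1,0)),\dots,\Tr_\sigma(u\;q\;q(l,0));\
\bigl(\Tr_\sigma(u\;q\;\ans qn)\bigr)_{n\in\omega}\Bigr).
\]
The sequences displayed are $\sigma$-positions by Lemma~\ref{pos}(ii). Put
$\Tr(\sigma)=\Tr_\sigma(*)$.

\begin{proposition}[Comparison]\label{compare}
For $\sigma,\tau\in\Str(T)$, we have $\sigma\sqsubseteq\tau$ if and only if
$\Tr(\sigma)\le\Tr(\tau)$.
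\end{proposition}

\begin{proof}
$(\Rightarrow)$ We show that $\Tr_\sigma(u)\le\Tr_\tau(u')$ whenever a
$\sigma$-position $u$ is equivalent to a $\tau$-position $u'$. If the left
side is not $\Omega$, there are responses with $ub\approx u'b'$. The roots
then agree by $(\dagger)$, and the positions defining corresponding children
again have equal shapes. Induction on the depth of a node gives the claim.
Taking $\tau=\sigma$, we see also that $\Tr_\sigma(u)$ depends only on the
shape of $u$. In particular, any index may replace $0$ in the definition of
the children.

$(\Leftarrow)$ Let $u\approx u'$ be a $\sigma$-position and a
$\tau$-position, and let $u$ have response $b$. Since $u$ and $u'$ have equal
shapes, their views $v$ and $v'$ are taken at the same places. By the View
Lemma, $v$ is a $\sigma$-position with response $b$, and $v'$ is a
$\tau$-position. They too have equal shapes.

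In a view, each O-move after the first is justified by the move just before
it. So each such move selects a child in the tree, and its label says which.
Hence $\Tr_\sigma(v)$ and $\Tr_\tau(v')$ are the subtrees of $\Tr(\sigma)$
and $\Tr(\tau)$ at one and the same path. The first is not $\Omega$, so they
have the same root. By $(\dagger)$, $v'$ has a response $b'$ with
$vb\approx v'b'$.

By the View Lemma, $b'$ is also the response to $u'$. The moves $b$ and $b'$
have equal labels. Their justifiers are at the same place in $v$ and $v'$,
and therefore at the same place in $u$ and $u'$. Thus $ub\approx u'b'$.
\end{proof}

\subsection{The strategy of a tree}

For each finite tree $E$ over $\Gamma=T_1,\dots,T_k$ we define a partial
function $f_E$ on the moves of $\Gamma\To N$. Let $f_\Omega$ be empty, and
let $f_n$ send $*$ to $\ans{*}{n}$ and be undefined elsewhere.

For $E=\Case(x_i;E_1,\dots,E_l;(E'_n))$, put $h=(i,0)$. We use one copy of
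$E_j$ for each $c\in\omega$, named $z=(j,c)$, and one copy of $E'_n$, named
$z=n$. Write $E^z$ for the tree of copy $z$. Fix, once and for all, an
injection $(z,d)\mapsto[z,d]$ from pairs of a name and an index to the
\emph{positive} integers. Translate the moves of copy $z$ into moves of
$\Gamma\To N$ as follows:
\[
\begin{array}{rcll}
\varphi_z\bigl((r,d)\,a\bigr)&=&(r,[z,d])\,a
  &\quad\text{for $r\le k$ and $a$ a move of $T_r$},\\[2pt]
\varphi_{(j,c)}(a)&=&h(j,c)\,a
  &\quad\text{for $a$ a move of $B_j$},\\[2pt]
\varphi_n(*)&=&\ans hn,\\[2pt]
\varphi_n(\ans{*}{n'})&=&\ans{*}{n'}.
\end{array}
\]
Here juxtaposition means prefixing to an address. These maps preserve the
owner of a move. On O-moves they are injective, and their images are disjoint
and omit $*$. So we may define
\begin{equation}\label{table}
f_E(*)=h,\qquad f_E(\varphi_z(a))=\varphi_z(f_{E^z}(a)),
\end{equation}
leaving $f_E$ undefined in all other cases, including those where
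$f_{E^z}(a)$ is undefined.

\begin{lemma}[Realization Lemma]\label{real}
For finite $E$, the function $f_E$ generates a strategy $\St(E)$, and
\[ \text{(i)}\ \ \St(E)\approx\sem E,\qquad\qquad
   \text{(ii)}\ \ \Tr(\St(E))=E. \]
\end{lemma}

\begin{proof}
Use induction on $E$. The cases $\Omega$ and $n$ are immediate.

(i) Compute the denotation of \eqref{term} by the clauses of
Section~\ref{interp}, using the strategies $\St(E^z)$ for the subterms. Name
the context threads so that the head occurrence of $x_i$ uses $h$, and thread
$(r,d)$ of copy $z$ becomes $(r,[z,d])$. This is the first line of the
translation. The copycat for $x_i$ connects thread $(j,c)$ within $h$ to
thread $c$ of its $j$th argument, and hence to copy $(j,c)$. This is the
second line. Finally, $\Case_m$ forwards $*$ through that copycat to $h$,
turns the answer $\ans hn$ into the opening question of copy $n$, and returns
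that copy's answer. This gives $f_E(*)=h$ and the last two lines. (For
$n\ge m$, neither side responds to $\ans hn$.) So the strategy obtained is
the one generated by \eqref{table}.

(ii) The response to $*$ is $h$, which calls $x_i$. The children of the root
are computed from the positions $*\;h\;\varphi_z(*)$, for $z=(j,0)$ and
$z=n$. The map $\varphi_z$ carries responses to responses by \eqref{table}.
For P-questions $q$ it commutes with $q\mapsto q(j',0)$ and with
$q\mapsto\ans q{n'}$. Hence the computation of child $z$ visits
$*\;h\;\varphi_z(u)$ exactly when that of $\Tr(\St(E^z))$ visits $u$.

Values of P-answers are preserved, and so are the numbers of the variables
called. Indeed, on both sides the variables are those of $\Gamma$, then those
of $\Delta_j$ if $z=(j,0)$, and then those of corresponding later
O-questions. So child $z$ is $\Tr(\St(E^z))=E^z$.
\end{proof}

\subsection{Main results}

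By induction from \eqref{table}, $D\le E$ implies $f_D\subseteq f_E$. We can
therefore extend $\St$ to all trees by the directed union
\[ \St(E)=\bigcup\{\St(D)\mid D\le E,\ D\text{ finite}\}. \]

\begin{theorem}[Intensional Full Abstraction]\label{iso}
For each PCF type $T=\Gamma\To N$, the map $\Tr$ induces an order-isomorphism
$\Str(T)/{\approx}\;\cong\;\ET(\Gamma)$, with inverse induced by $\St$. Hence
$\Str(T)/{\approx}$ is an algebraic cpo whose compact elements are definable
in PCFc.
\end{theorem}

\begin{proof}
By Proposition~\ref{compare}, $\Tr$ induces an order-embedding. Each node of
$\Tr(\sigma)$ other than $\Omega$ is witnessed by a single play of $\sigma$,
so $\Tr$ takes directed unions to suprema. Lemma~\ref{real}(ii) now gives
$\Tr(\St(E))=E$ for every tree $E$. Definability is Lemma~\ref{real}(i).
\end{proof}

In particular $\sigma\approx\St(\Tr(\sigma))$. By continuity we obtain the
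one consequence needed in Section~4.
\begin{itemize}
\item[$(\ddagger)$] If $\sigma\in\Str(T)$ and $\sigma\cdot\tilde a=n$, there
is a closed PCFc term $P$ without $\mathbf Y$ such that
$\sem P\sqsubseteq\sigma$ and $\sem P\cdot\tilde a=n$.
\end{itemize}

\section{Extensional Full Abstraction}

In this section $A$ and $B$ range over the games generated from $N$ by $\To$
and finite products.

\subsection{The intrinsic preorder}

A \emph{test} on $A$ is a strategy $\alpha$ on $A\lin\Sigma$, and
$x\in\Str(A)$ \emph{passes} it if $x;\alpha=0$. The \emph{intrinsic preorder}
is defined by: $x\lesssim y$ if $y$ passes every test that $x$ passes. We
write $\simeq$ for the associated equivalence. Regarding $\Sigma$ as part of
$N$, each test gives a strategy $\hat\alpha=\der;\alpha$ on $A\To N$, and
$\hat\alpha\cdot x=x;\alpha$ by the comonad laws.

Let $\lr$ be the logical relation generated by the order on $\Str(N)$. It is
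$\sqsubseteq$ at $N$ and componentwise at products. At $A\To B$,
\[ x\lr y\iff x\cdot a\lr y\cdot b\ \text{ whenever }a\lr b. \]
It is invariant under $\approx$. By the usual induction on terms, a closed
$\lambda$-term has related denotations when its constants are given related
values. Strategies of ground or first-order type are related to themselves,
because application is monotone. Hence $\sem P\lr\sem P$ for every closed
PCFc term $P$ without $\mathbf Y$.

\begin{lemma}[Reflexivity]\label{refl}
For all $x\in\Str(A)$, $x\lr x$.
\end{lemma}

\begin{proof}
First let $A$ be a PCF type. Suppose that $\tilde a\lr\tilde b$ and
$x\cdot\tilde a=n$, and choose $P$ by $(\ddagger)$. Then
$n=\sem P\cdot\tilde a\sqsubseteq\sem P\cdot\tilde b\sqsubseteq
x\cdot\tilde b$, as required. Any other $A$ is isomorphic to a finite product
of PCF types. The isomorphisms are given by pure $\lambda$-terms with pairs,
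so they preserve $\lr$.
\end{proof}

\begin{proposition}\label{intrinsic}
For all $x,y\in\Str(A)$, we have $x\lr y$ if and only if $x\lesssim y$.
\end{proposition}

\begin{proof}
$(\Rightarrow)$ For any test $\alpha$ we have $\hat\alpha\lr\hat\alpha$, so
$x;\alpha=\hat\alpha\cdot x\sqsubseteq\hat\alpha\cdot y=y;\alpha$.

$(\Leftarrow)$ Use induction on the type. At $N$, use the tests that accept a
single numeral. In general, $x\lesssim y$ implies
$x;\gamma\lesssim y;\gamma$ for every morphism $\gamma$ of $\G$, by
associativity. Taking projections for $\gamma$ settles products. At $A\To B$,
let $a\lr b$. Taking $\gamma=a^\dagger\lin\mathtt{id}_B$, which is
application to $a$, gives $x\cdot a\lesssim y\cdot a$. Lemma~\ref{refl} and
$(\Rightarrow)$ give $y\cdot a\lesssim y\cdot b$. So
$x\cdot a\lesssim y\cdot b$, and $x\cdot a\lr y\cdot b$ by induction.
\end{proof}

\subsection{The extensional category}

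Let $\E$ have the games of this section as objects, and
$\Str(A\To B)/{\simeq}$, ordered by $\lesssim$, as its morphisms from $A$ to
$B$.

\begin{proposition}\label{ext}
The cartesian closed structure and the fixed points of $K_!(\G)$ descend to
$\E$. They give an order-extensional standard model $\M(\E)$ of PCF, in which
a term $M$ denotes the $\simeq$-class of $\sem M$.
\end{proposition}

\begin{proof}
By Proposition~\ref{intrinsic}, $\lesssim$ is the flat order at $N$ and is
componentwise at products, and application is monotone in both arguments.
Suppose $x\cdot a\lesssim y\cdot a$ for all $a$. Then $a\lesssim b$ implies
$x\cdot a\lesssim y\cdot a\lesssim y\cdot b$, so $x\lesssim y$. Thus the
order at function types is pointwise. Monotonicity of composition, pairing
and currying follows by evaluating at points.

Passing a test requires only one play, so directed unions are least upper
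bounds for $\lesssim$. By continuity they are preserved by composition. Hence
the least upper bounds that interpret recursion descend as well.
\end{proof}

\subsection{Full abstraction}

\begin{theorem}[Full Abstraction]\label{main}
For all PCF terms $M,M'$ of the same type and in the same context,
\[ \sem M\lesssim\sem{M'}\iff M\obs M'. \]
That is, $\M(\E)$ is fully abstract for PCF.
\end{theorem}

\begin{proof}
Abstracting the free variables changes neither side. (For the right side, use
the contexts $\lambda\tilde x.[\,]$ and $[\,]\tilde x$, and adequacy.) So let
$M$ and $M'$ be closed, of type $T$.

$(\Rightarrow)$ For any program context $C$,
\[ \sem{C[M]}=\sem{\lambda z.C[z]}\cdot\sem M\sqsubseteq
   \sem{\lambda z.C[z]}\cdot\sem{M'}=\sem{C[M']}. \]
Now apply adequacy.

$(\Leftarrow)$ Let $\sem M$ pass the test $\alpha$. Applying $(\ddagger)$ to
$\hat\alpha$, we obtain $P:T\To N$ with $\sem P\sqsubseteq\hat\alpha$ and
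$\sem P\cdot\sem M=0$. Replace each $\Case_m$ in $P$ by the PCF term $c_m$,
where
\[ c_0=\lambda z.\Omega,\qquad
   c_{m+1}=\lambda z\,y_0\cdots y_m.\ \mathtt{if0}\ z\ y_0\
   (c_m\,(\mathtt{pred}\,z)\,y_1\cdots y_m). \]
The strategies for $c_m$ and $\Case_m$ compute the same function on
$\omega_\bot$. By Proposition~\ref{ext}, the resulting PCF term $Q$ satisfies
$\sem Q\simeq\sem P$. Adequacy gives $QM\Downarrow0$, and therefore
$QM'\Downarrow0$. Hence
$0=\sem P\cdot\sem{M'}\sqsubseteq\hat\alpha\cdot\sem{M'}$, and $\sem{M'}$
passes $\alpha$.
\end{proof}

Proposition~\ref{ext} and Theorem~\ref{main} together are the theorem stated
in the Introduction.

\section{Universality}

Code positions effectively by numbers. A strategy is \emph{recursive} if its
set of plays is recursively enumerable. The definition of $\Tr_\sigma$ can
then be run as a program.

\begin{theorem}[Universality]
For each PCF type $T$ there is a closed PCF term $U_T:N\To T$ such that
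$\sem{U_T\,k}\simeq\sigma$ whenever $k$ is an r.e.\ index of
$\sigma\in\Str(T)$.
\end{theorem}

\begin{proof}
Every variable of a position has as its type one of the finitely many
subexpressions $R$ of $T$. An \emph{environment} $\rho$ is a list with one
entry $\rho_R:N\To R$ for each such $R$. It \emph{holds} a list of strategies
$\tilde a$ if $\rho_R\cdot r\simeq a_r$ for each $r$, where $R$ is the type
of $a_r$. Let $\rho[K;\tilde y]$ be $\rho$ with $y_1,y_2,\dots$ stored at
places $K+1,K+2,\dots$. This update is definable using conditionals.

With $k$ as a parameter, define $F\,u\,\rho:N$ by a single recursion. Search
the r.e.\ set with index $k$ for the response to $u$. If it is an answer $n$,
return $n$. If it is a question $q$ calling $x_r$, of type $R$ with $l$
arguments, return $F\,(u\;q\;\ans qz)\,\rho$, where
\[
z=\rho_R\,r\,A_1\cdots A_l,\qquad
A_j=\lambda\tilde y.\,F\,(u\;q\;q(j,0))\ \rho[\,|\Gamma_u|;\tilde y\,].
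\]
All operations on codes here are partial recursive, so they are represented
by PCF terms, which we take to be strict. The choice of $R$ is a finite case
distinction. Thus $F$ is a PCF term. Let $F_d$ be the denotation of its $d$th
approximant, and note that $F_d\cdot\bot\cdot\rho=\bot$.

Let $E|d$ be $E$ with its subtrees at depth $d$ replaced by $\Omega$. We
claim that if $u$ is a $\sigma$-position and $\rho$ holds a list $\tilde a$
of types $\Gamma_u$, then
\[ F_d\cdot u\cdot\rho=\St(\Tr_\sigma(u)|d)\cdot\tilde a. \]
Use induction on $d$. The claim is immediate for $d=0$, and when
$\Tr_\sigma(u)$ is a leaf. For a tree $E=\Case(x_r;E_1,\dots,E_l;(E'_n))$ we
have
\[
\St(E)\cdot\tilde a=\St(E'_z)\cdot\tilde a,\qquad\text{where }
z=a_r\cdot(\St(E_1)\cdot\tilde a)\cdots(\St(E_l)\cdot\tilde a),
\]
the value being $\bot$ if $z=\bot$. This holds for finite $E$ by
Lemma~\ref{real}(i), and for all $E$ by continuity. Take
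$E=\Tr_\sigma(u)|(d+1)$. By the induction hypothesis and extensionality, the
argument $A_j$ formed with $F_d$ is $\simeq$-equivalent to
$\St(E_j)\cdot\tilde a$. So the two values of $z$ agree. If $z=\bot$, both
sides of the claim are $\bot$. Otherwise the induction hypothesis applies at
$u\;q\;\ans qz$. This proves the claim.

Put $U_T=\lambda k\,\tilde x.\,F\,{*}\,\rho_0[0;\tilde x]$, for any closed
environment $\rho_0$. Taking unions over $d$ gives
$\sem{U_T\,k}\cdot\tilde a=\St(\Tr(\sigma))\cdot\tilde a=\sigma\cdot\tilde a$
for all $\tilde a$. Proposition~\ref{ext} completes the proof.
\end{proof}

\end{document}
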